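# The complexity of unbounded context switching with fallible threads

Claude

*Autonomous unpublished manuscript*

**Abstract.** Safety of recursive programs with dynamic thread creation is $\mathsf{2EXPSPACE}$-complete when each thread may switch contexts a fixed positive number of times, and undecidable without such a bound. A second classical way to regain decidability is to admit faults. We apply it to threads that are spawned and joined through transferable handles, so that configurations are trees of unbounded depth. If every thread may crash and be replaced by one of its children, then Kruskal's tree theorem makes safety and termination decidable without any context bound. We show that both problems are complete for the time class given by the length of controlled bad sequences in Kruskal's theorem. This class lies at the small Veblen ordinal, far above $\mathbf F_{\varepsilon_0}$, the highest class for which we know of earlier complete verification problems.

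The main step is a finite set of equations that performs a Hardy computation along the lexicographic path order, forwards and backwards, such that no crash increases the result. Our argument for termination also shows that termination and boundedness of $\nu$-Petri nets are $\mathbf F_{\omega^\omega}$-complete, and thus strictly harder than coverability.

## 1 Introduction

Kruskal's tree theorem proves several verification problems decidable, but it has not come with matching complexity bounds for them.

Atig, Bouajjani, and Qadeer [3] study recursive threads that share a finite memory and create further threads. Safety is undecidable in this model, and they restore decidability by bounding the context switches of each thread. Baumann, Majumdar, Thinniyam, and Zetzsche [6] prove that the bounded problem is $\mathsf{2EXPSPACE}$-complete. A context bound discards runs, so it can expose errors but cannot certify their absence.

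Abdulla and Jonsson [2] take the opposite route for communicating processes: they add runs, in which messages get lost. Such faults make a system well-structured [13], and a well-quasi-order then bounds its complexity. In Schmitz's hierarchy [26], safety is $\mathbf F_\omega$-complete for lossy counters [27], $\mathbf F_{\omega^\omega}$-complete for lossy channels [9], and $\mathbf F_{\varepsilon_0}$-complete for channels with priorities [14].

Threads that remember which threads they created form a tree. For nested counter systems, where the input bounds the depth of the tree, safety is again $\mathbf F_{\varepsilon_0}$-complete [10]. Recent work studies the levels that correspond to fixed depths [5, 11]. For unbounded depth, Kruskal's theorem and the graph minor theorem yield algorithms [1, 17]. We know of no matching lower bound in that setting, nor of any verification problem shown complete for a class above $\mathbf F_{\varepsilon_0}$.

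This leaves the question of what verification costs when neither context switches nor depth are bounded. We answer it for threads that can pass handles to one another, as in [7], and that can crash. **Safety and termination are complete for the class defined by Kruskal's theorem itself.** In particular, they cannot be solved within any Hardy time bound below the small Veblen ordinal.

Our lower bound follows the scheme of Schnoebelen [27]: compute a large number, use it as a budget, and undo the computation to certify that nothing was lost. Lepper [20] gives rewrite systems with long enough forward computations. The obstacle is the backward direction. It must certify that a tree is the *largest* small tree below another one, and this universal statement must stay valid when parts of the trees vanish during the check.

Our solution is to keep all candidates under a formal maximum. A step of the computation then becomes a finite set of equations, valid in a monotone interpretation and usable in either direction. The equations copy and compare subtrees, and we show how fallible threads can do both. Three further ingredients are borrowed: Hardy functions defined by a norm [8], the translation of bad sequences into descending sequences [23], and Mayr's observation that an infinite run of a lossy counter machine is eventually exact [21].

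Finally, our argument for termination needs no backward computation. It therefore applies to $\nu$-Petri nets, that is, to dynamically created threads with local counters. Their coverability problem is $\mathbf F_{\omega\cdot2}$-complete [19], whereas termination and boundedness were known to be Ackermann-hard [25], with a hyper-Ackermannian upper bound from [24]. We show that this upper bound is tight.

## 2 Dynamic Networks of Fallible Threads ($\mathsf{DNFT}$)

We first introduce the model and the complexity class, and then state the main result. Intuitively, a $\mathsf{DNFT}$ has a finite shared memory and a tree of finite-state threads. Each thread holds one handle for each of its children. It can pass handles to a thread that it spawns, and it inherits the handles of a thread that it joins. Any thread may move at any time.

A *ranked alphabet* assigns a rank to each symbol. A *term* is a finite ordered tree in which a symbol of rank $k$ has $k$ children. We write $\mathrm{ht}(t)$ for the height of $t$, where constants have height $0$. We write $C[t]$ for a term with a distinguished subterm $t$, and $\ell\sigma$ for the result of replacing each variable $x$ of $\ell$ by $\sigma(x)$. A bar denotes a possibly empty list.

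A $\mathsf{DNFT}$ is a tuple $(G,\Gamma,\Delta,g_0,t_0)$. It consists of a finite set $G$ of *global states*, a finite ranked alphabet $\Gamma$ of *local states*, a finite set $\Delta$ of *rules*, a state $g_0\in G$, and a term $t_0$ over $\Gamma$. A rule $g|\ell\hookrightarrow g'|r$ has one of three forms, where the variables of $\ell$ are distinct:

- *Step:* $\ell=\gamma(\bar x)$ and $r=\gamma'(\bar y)$, where $\bar y$ lists some variables of $\bar x$, in any order and without repetition.
- *Spawn:* $\ell=\gamma(\bar x,\bar y,\bar z)$ and $r=\gamma'(\bar x,\delta(\bar y),\bar z)$.
- *Join:* $\ell=\gamma(\bar x,\delta(\bar y),\bar z)$ and $r=\gamma'(\bar x,\bar y,\bar z)$.

A *configuration* is a pair $\langle g,t\rangle$, and the initial one is $\langle g_0,t_0\rangle$. There are two kinds of transitions:

- A *rule application* leads from $\langle g,C[\ell\sigma]\rangle$ to $\langle g',C[r\sigma]\rangle$.
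- A *crash* leads from $\langle g,C[\gamma(t_1,\dots,t_k)]\rangle$ to $\langle g,C[t_i]\rangle$ for some $i$. One child takes over, and the others are cancelled.

A procedure call is a spawn whose parent waits, and a return is a join. A call stack is thus a chain of threads, and without crashes two chains already make the model Turing-powerful.

The *state reachability problem* $\mathsf{SRP}$ is:

> **Input** A $\mathsf{DNFT}$ and a global state $g$.
> **Question** Does some run from the initial configuration reach $g$?

The *termination problem* $\mathsf{TERM}$ asks whether all runs from the initial configuration are finite. Since crashes shrink the term, an infinite run applies infinitely many rules.

Write $s\sqsubseteq t$ if $s$ arises from $t$ by zero or more crashes. This is the *homeomorphic embedding*: $s\sqsubseteq\gamma(\bar t)$ iff $s\sqsubseteq t_i$ for some $i$, or $s=\gamma(\bar s)$ with $s_i\sqsubseteq t_i$ for all $i$. A sequence $t_0,t_1,\dots$ is *bad* if there are no $i<j$ with $t_i\sqsubseteq t_j$. It is *$n$-controlled* if $\mathrm{ht}(t_i)\le n(i+1)$ for all $i$.

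Let $\Sigma_n$ have $n$ symbols of each rank $0,\dots,n$. Kruskal's theorem [18], whose ranked case goes back to Higman [15], states that bad sequences over $\Sigma_n$ are finite. By König's lemma, the $n$-controlled ones have a maximal length $\mathsf K(n)$. We define
$$\mathsf{KRUSKAL}=\bigcup_{e\text{ elementary}}\mathsf{DTIME}\big(\mathsf K(e(n))\big).$$
Hardness for this class refers to elementary many-one reductions. The next lemma shows that the class absorbs elementary overheads.

**Lemma 1.** $\mathsf K(n+2)\ge 2^{\mathsf K(n)}$.

*Proof.* Extend a longest $n$-controlled bad sequence by all terms of height $\mathsf K(n)$ over two new unary symbols and a new constant. These $2^{\mathsf K(n)}$ terms are pairwise incomparable, and no earlier term embeds into them. ∎

**Theorem 2 (Main Result).** *The problems $\mathsf{SRP}$ and $\mathsf{TERM}$ for $\mathsf{DNFT}$ are $\mathsf{KRUSKAL}$-complete.*

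The proof uses no ordinal analysis, but known results locate the class. The strength of Kruskal's theorem is measured by the small Veblen ordinal [23, 28], which exceeds both $\varepsilon_0$ and $\Gamma_0$. Let $H^\alpha$ denote the Hardy function of index $\alpha$.

**Corollary 3.** *For no $\alpha$ below the small Veblen ordinal can $\mathsf{SRP}$ or $\mathsf{TERM}$ be solved in time $H^\alpha$. In particular, neither problem is in $\mathbf F_{\varepsilon_0}$.*

*Proof.* For every $\beta$ below that ordinal, Lepper [20] constructs a finite rewrite system that terminates by a simplification order and whose derivation lengths eventually dominate $H^\beta$. Its derivations are bad sequences, and heights grow by at most a constant per step. Hence $\mathsf K$ eventually dominates every such $H^\beta$. By Theorem 2, an algorithm with running time $H^\alpha$ would place all of $\mathsf{KRUSKAL}$ within time $H^\beta$ for a single such $\beta$. This contradicts the time hierarchy theorem. ∎

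The upper bounds in Theorem 2 follow the usual arguments for well-structured systems and are proved in Appendix A. For the lower bounds, Section 3 introduces a model with more liberal rules and reduces it to $\mathsf{DNFT}$. Section 4 proves hardness for that model.

## 3 Lossy Term Rewriting Systems ($\mathsf{LTRS}$)

**Definition 4.** An $\mathsf{LTRS}$ is defined like a $\mathsf{DNFT}$, including crashes, except that a rule $g|\ell\hookrightarrow g'|r$ need only satisfy three conditions:

- Neither $\ell$ nor $r$ is a variable.
- Every variable of $r$ occurs in $\ell$.
- Every variable of $\ell$ occurs exactly once in $\ell$ or exactly once in $r$.

A rule is *linear* if neither side repeats a variable.

A repeated variable copies a subterm if it is on the right, and tests subterms for equality if it is on the left. We prove the following theorem in Section 4.

**Theorem 5.** *The problems $\mathsf{SRP}$ and $\mathsf{TERM}$ for $\mathsf{LTRS}$ are $\mathsf{KRUSKAL}$-hard.*

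The lower bounds of Theorem 2 then follow from a simulation.

**Proposition 6.** *From an $\mathsf{LTRS}$ with global states $G$, one can construct in polynomial time a $\mathsf{DNFT}$ that reaches the same states of $G$ and that terminates iff the $\mathsf{LTRS}$ does.*

*Proof.* We first make all rules linear and then split them into steps, spawns, and joins. Comparing subterms requires many threads to cooperate, and the crash of one of them must not let an unchecked subterm through. We therefore compare top-down and then collect the result bottom-up, so that only checked nodes are collected.

**Making Rules Linear.** Let $\rho$ be a rule $g|\ell\hookrightarrow g'|r$ with variables $x_1,\dots,x_m$, where $x_j$ occurs $a_j$ times in $\ell$ and $b_j$ times in $r$. Obtain $\ell^\circ$ and $r^\circ$ by renaming these occurrences to lists $\bar u_j$ and $\bar v_j$ of distinct variables.

We add a global state $\rho$ and a symbol $B$ of rank $m$. For each $j$, we add symbols $Z_j$ and $U_j$ of ranks $a_j$ and $b_j$, and a copy $\gamma_j$ of every $\gamma\in\Gamma$. The rule $\rho$ is replaced by
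$$\begin{aligned}
g\,|\,\ell^\circ&\hookrightarrow\rho\,|\,B(Z_1(\bar u_1),\dots,Z_m(\bar u_m)),&&\text{(start)}\\
\rho\,|\,Z_j(\gamma(\bar y_1),\dots,\gamma(\bar y_{a_j}))&\hookrightarrow\rho\,|\,\gamma_j(Z_j(\bar y^1),\dots,Z_j(\bar y^k)),&&\text{(zip)}\\
\rho\,|\,\gamma_j(U_j(\bar y^1),\dots,U_j(\bar y^k))&\hookrightarrow\rho\,|\,U_j(\gamma(\bar y_1),\dots,\gamma(\bar y_{b_j})),&&\text{(unzip)}\\
\rho\,|\,B(U_1(\bar v_1),\dots,U_m(\bar v_m))&\hookrightarrow g'\,|\,r^\circ.&&\text{(end)}
\end{aligned}$$
Here $\gamma$ ranges over $\Gamma$ and has rank $k$. The lists $\bar y_h$ and $\bar y^i$ are the rows and columns of a matrix of distinct variables with $k$ columns. Without crashes, these rules can simulate every application of $\rho$.

**Correctness.** Every stay in the state $\rho$ is finite. Indeed, (zip) decreases the number of $\Gamma$-nodes below $Z$-nodes, (unzip) preserves this number and removes a node $\gamma_j$, and crashes increase neither quantity.

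If $B$ disappears through a crash, the state $\rho$ is never left. Otherwise the term has the form $C[B(w_1,\dots,w_m)]$, where $C$ is over $\Gamma$ and $w_j$ is generated by
$$w::=t\mid Z_j(\bar t)\mid U_j(\bar t)\mid\gamma_j(\bar w).$$
Here $t$ and the entries of $\bar t$ are terms over $\Gamma$. Define
$$\begin{aligned}
\mathrm{out}(t)&=\emptyset,\\
\mathrm{out}(Z_j(\bar t))&=\{s\mid s\sqsubseteq t_h\text{ for all }h\},\\
\mathrm{out}(U_j(\bar t))&=\{s\mid s\sqsubseteq t_h\text{ for some }h\},\\
\mathrm{out}(\gamma_j(\bar w))&=\{\gamma(\bar s)\mid s_i\in\mathrm{out}(w_i)\text{ for all }i\}\cup\textstyle\bigcup_i\mathrm{out}(w_i).
\end{aligned}$$
These sets are downward closed, and the last is monotone in each $\mathrm{out}(w_i)$. No crash enlarges $\mathrm{out}(w_j)$. By the recursive description of $\sqsubseteq$, neither does (zip) or (unzip).

Hence every term bound to a variable of $\bar v_j$ in (end) is over $\Gamma$ and embeds into every term bound to a variable of $\bar u_j$ in (start). If $a_j=1$, let $\sigma(x_j)$ be the term bound in (start). Otherwise $b_j=1$, and we let it be the term bound in (end). The passage from (start) to (end) then has the effect of some crashes, an application of $\rho$ with $\sigma$, and further crashes.

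**Splitting Linear Rules.** We simulate a linear rule by the following sequence:

1. A step renames the root of $\ell$.
2. Joins absorb the other symbols of $\ell$, top-down.
3. A step arranges the handles in the order in which they occur in $r$ and drops the rest.
4. Spawns create the non-root symbols of $r$, bottom-up.
5. A step installs the root of $r$ and the state $g'$.

Each intermediate stage has its own global state and its own local state for the acting thread. If that thread disappears, no rule applies again.

Otherwise, before item 3, the acting thread stands for the part of $\ell$ absorbed so far. After item 3, it stands for the part of $r$ that is still to be built. Every crash is a crash of the term represented in this way. Item 3 changes the represented term by one application of the linear rule, and the other items leave it unchanged. ∎

## 4 Reversible Hardy Computations

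We prove Theorem 5 in three steps. We define a function $h$ that exceeds $\mathsf K$, we evaluate $h$ by equations that tolerate crashes, and we use its value as a budget for a counter program.

### 4.1 From Bad Sequences to the Path Order

Fix $k\ge2$, and let $\mathbb T$ be the set of terms over a constant $0$ and a symbol $f$ of rank $k$. The *lexicographic path order* $\prec$ has least element $0$. Moreover, $f(\bar s)\prec f(\bar t)$ iff

- (i) $f(\bar s)\preceq t_i$ for some $i$, or
- (ii) $\bar s$ is lexicographically smaller than $\bar t$, and $s_i\prec f(\bar t)$ for all $i$.

We use three standard facts [4, 12]: $\prec$ is a well-order on $\mathbb T$, we have $t_i\prec f(\bar t)$, and $f$ is strictly increasing in each argument.

Add an element $\bot$ below all of $\mathbb T$. For $t\in\mathbb T$ and $m\in\mathbb N$, let
$$\begin{aligned}
p_m(t)&=\max\{s\in\mathbb T\mid s\prec t,\ \mathrm{ht}(s)\le m\},\\
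q_m(t)&=\max\{s\in\mathbb T\mid s\preceq t,\ \mathrm{ht}(s)\le m\}.
\end{aligned}$$
Both sets are finite, and $\max\emptyset=\bot$. The value $\bot$ occurs only for $p_m(0)$. Both functions are monotone in $t$ and $m$. Following [8], we define by well-founded recursion
$$h(\bot,m)=m,\qquad h(t,m)=h(p_m(t),m+1).$$

**Lemma 7.** *We have $h(v,m)\ge m$. If $v\preceq v'$ and $m\le m'$, then $h(v,m)\le h(v',m')$.*

*Proof.* The first claim follows by induction on $v$, and it implies the second for $v=\bot$. Otherwise $p_m(v)\preceq p_{m'}(v')\prec v'$, and we use induction on $v'$. ∎

**Lemma 8.** *Given $n\ge1$ in unary, one can compute in polynomial time a rank $k$, a term $t\in\mathbb T$, and a number $m$ in unary with $h(t,m)\ge2\mathsf K(n)$.*

The proof, in Appendix B, describes the terms that can still extend a bad sequence by a type, and shows that the codes of these types descend in $\prec$.

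### 4.2 From the Path Order to Equations

Extend $f$ to $\mathbb T\cup\{\bot\}$ by setting $\hat f(\bar v)=f(\bar v)$ if no $v_i$ is $\bot$, and $\hat f(\bar v)=\max_iv_i$ otherwise. Then $\hat f$ is monotone and $v_i\preceq\hat f(\bar v)$.

**Lemma 9.** *Let $t=f(t_1,\dots,t_k)$ and*
$$c_i=\hat f\big(q_m(t_1),\dots,q_m(t_{i-1}),\,p_m(t_i),\,p_m(t),\dots,p_m(t)\big).$$
*Then*
$$\begin{aligned}
p_{m+1}(t)&=\max_i\,\max\{q_{m+1}(t_i),\,c_i\},\\
q_{m+1}(t)&=\max\{p_{m+1}(t),\,f(q_m(t_1),\dots,q_m(t_k))\}.
\end{aligned}$$

*Proof.* All candidates in the first identity have height at most $m+1$, and $q_{m+1}(t_i)\preceq t_i\prec t$. All arguments of $c_i$ are below $t$. If one of them is $\bot$, then $c_i$ equals one of them. Otherwise their list is lexicographically smaller than $\bar t$, and (ii) applies. In both cases $c_i\prec t$.

Conversely, let $s\prec t$ with $\mathrm{ht}(s)\le m+1$. If $s\preceq t_i$, which includes the case $s=0$, then $s\preceq q_{m+1}(t_i)$. Otherwise $s=f(\bar s)$ satisfies (ii). Let $i$ be the first position with $s_i\ne t_i$. Each $s_j$ has height at most $m$, so it is at most the $j$-th argument of $c_i$. Thus $s\preceq c_i$.

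In the second identity, both candidates are at most $t$ and have height at most $m+1$. The only term that $p_{m+1}(t)$ does not account for is $t$ itself. If $\mathrm{ht}(t)\le m+1$, then $t$ is the second candidate. ∎

**Syntax and Values.** A *data term* $t$ is built from $0$, $f$, and a binary symbol $\vee$. Its value $|t|\in\mathbb T$ is obtained by reading $\vee$ as maximum. A *numeral* is a term $\nu=\mathsf s^m(\mathsf z)$, with value $|\nu|=m$. *Work terms* are generated by
$$w::=t\mid\nu\mid\varnothing\mid\mathsf E(t)\mid\mathsf P(t,\nu)\mid\mathsf Q(t,\nu)\mid w\sqcup w\mid\mathsf F(w,\dots,w),$$
where $\mathsf F$ has rank $k$. Their values in $\mathbb T\cup\{\bot\}$ are
$$\begin{gathered}
[\![t]\!]=[\![\nu]\!]=[\![\varnothing]\!]=\bot,\qquad[\![\mathsf E(t)]\!]=|t|,\\
[\![\mathsf P(t,\nu)]\!]=p_{|\nu|}(|t|),\qquad[\![\mathsf Q(t,\nu)]\!]=q_{|\nu|}(|t|),
\end{gathered}$$
with $\sqcup$ read as maximum and $\mathsf F$ as $\hat f$.

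Note that a bare data term has value $\bot$. This matters because a crash turns $\mathsf P(t,\nu)$ into $t$, which must not count as a gain.

A *stage* is a term $\mathsf R(w,\nu)$. Its *potential* is $h([\![w]\!],|\nu|)$.

**The Equations.** Let $X$ range over $\{\mathsf P,\mathsf Q\}$, and bracket iterated $\sqcup$ in a fixed way. Write $\bar x=x_1,\dots,x_k$ and
$$W_i=\mathsf F\big(\mathsf Q(x_1,y),\dots,\mathsf Q(x_{i-1},y),\,\mathsf P(x_i,y),\,\mathsf P(f(\bar x),y),\dots,\mathsf P(f(\bar x),y)\big).$$
The equations are:

1. $\mathsf P(0,\mathsf z)=\varnothing$, $\quad\mathsf Q(0,\mathsf z)=\mathsf E(0)$, $\quad X(0,\mathsf s(y))=X(0,y)$.
2. $X(x\vee x',y)=X(x,y)\sqcup X(x',y)$.
3. $X(f(\bar x),\mathsf z)=\bigsqcup_i\mathsf Q(x_i,\mathsf z)$.
4. $\mathsf P(f(\bar x),\mathsf s(y))=\bigsqcup_i\big(\mathsf Q(x_i,\mathsf s(y))\sqcup W_i\big)$.
5. $\mathsf Q(f(\bar x),\mathsf s(y))=\mathsf P(f(\bar x),\mathsf s(y))\sqcup\mathsf F(\mathsf Q(x_1,y),\dots,\mathsf Q(x_k,y))$.
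6. $\mathsf F(\mathsf E(x_1),\dots,\mathsf E(x_k))=\mathsf E(f(\bar x))$ and, for each position $i$ of $\varnothing$, $\ \mathsf F(\mathsf E(x_1),\dots,\varnothing,\dots,\mathsf E(x_k))=\bigsqcup_{j\ne i}\mathsf E(x_j)$.
7. $\mathsf E(x)\sqcup\mathsf E(x')=\mathsf E(x\vee x')$, $\quad\mathsf E(x)\sqcup\varnothing=\mathsf E(x)$, $\quad\varnothing\sqcup\mathsf E(x)=\mathsf E(x)$, $\quad\varnothing\sqcup\varnothing=\varnothing$.
8. $\mathsf R(\mathsf E(x),y)=\mathsf R(\mathsf P(x,y),\mathsf s(y))$.

Both sides of each equation have the same variables, no left side repeats a variable, and no side is a variable. Hence both directions are admissible in Definition 4.

**Lemma 10.**

- *(a) Applying an equation to a stage, in either direction, yields a stage of the same potential. A crash either removes $\mathsf R$ or yields a stage whose potential is not larger.*
- *(b) From every stage $\mathsf R(\mathsf E(t),\nu)$, a crash-free left-to-right derivation leads to a stage $\mathsf R(\varnothing,\nu')$.*
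- *(c) No infinite sequence of crashes and left-to-right applications starts in a stage.*

*Proof.* (a) The root symbols of the sides of (1)–(7) occur neither in data terms nor in numerals. These sides therefore match only work subterms. They bind $x,x',x_i$ to data terms and $y$ to a numeral, so the result is again a stage.

Equations (1), (3), (6), and (7) preserve values by definition, (2) by monotonicity of $p_m$ and $q_m$, and (4) and (5) by Lemma 9. Equation (8) preserves the potential by the definition of $h$.

A crash inside a data term or numeral yields a term of the same kind whose value is not larger. A crash of $\mathsf E$, $\mathsf P$, or $\mathsf Q$ yields a work term of value $\bot$. A crash of $\sqcup$ or $\mathsf F$ yields an argument, whose value is not larger. All operations are monotone, and so is $h$ by Lemma 7.

(b) A *call* is a subterm $X(t,\nu)$. Order calls lexicographically by $|\nu|$, the size of $t$, and the symbol $X$, with $\mathsf P<\mathsf Q$. Every call matches a left side in (1)–(5), and the right side contains only smaller calls.

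By induction, every call rewrites to $\varnothing$ or to some $\mathsf E(t')$. Indeed, once the smaller calls are rewritten, (6) and (7) finish the evaluation. The cases in (6) suffice because the only argument of an $\mathsf F$ that can have value $\bot$ is $\mathsf P(x_i,y)$ in $W_i$.

Now alternate (8) with this evaluation. The value of the first argument of $\mathsf R$ decreases in each round, so we reach $\varnothing$.

(c) Equations (1)–(5) decrease the multiset of calls in the multiset order. Equations (6) and (7) preserve this multiset and lexicographically decrease the pair of the numbers of $\mathsf F$-nodes and $\sqcup$-nodes. Crashes increase none of these quantities and shrink the term.

An infinite sequence would therefore apply (8) infinitely often. Each such application strictly decreases the value of the first argument of $\mathsf R$, and no other transition increases it. This contradicts well-foundedness. ∎

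### 4.3 From Counter Programs to $\mathsf{LTRS}$

**Counter Programs.** We use deterministic programs with increments, decrements, jumps, and zero tests, whose counters start at $0$. The following problem is $\mathsf{KRUSKAL}$-hard:

> **Input** A counter program $\mathcal C$ and $n$ in unary, such that $\mathcal C$ either halts within $\mathsf K(n)$ steps or never halts.
> **Question** Does $\mathcal C$ halt?

Indeed, a counter program can simulate a Turing machine on a given input and loop forever upon rejection. Lemma 1 absorbs the elementary slowdown.

**Simulation.** We use the labels of $\mathcal C$ as global states, with first label $\mathit{start}$ and last label $\mathit{halt}$. The term is $\mathsf M(\nu,\nu_0,\nu_1,\dots,\nu_d)$. Its numerals are a *budget*, a *clock*, and the $d$ counters.

Every command moves one unit from the budget to the clock. In addition, an increment moves a unit from the budget to the counter, and a decrement moves one back. A zero test matches the counter against $\mathsf z$ or $\mathsf s(x)$. In the state $\mathit{halt}$, further rules move units from the clock and the counters to the budget.

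All rules preserve the *weight*, which is the sum of the numerals. Every crash decreases the weight or removes $\mathsf M$.

Write $\mathsf M_0(\nu)$ for $\mathsf M(\nu,\mathsf z,\dots,\mathsf z)$. A crash-free run from $\langle\mathit{start},\mathsf M_0(\nu)\rangle$ follows the execution of $\mathcal C$. If $\mathcal C$ halts within $T$ steps and $|\nu|\ge2T$, such a run reaches $\langle\mathit{halt},\mathsf M_0(\nu)\rangle$.

**Lemma 11.** *Add the restart rule $\mathit{halt}|\mathsf M_0(y)\hookrightarrow\mathit{start}|\mathsf M_0(y)$. If there is an infinite run from some $\langle\mathit{start},\mathsf M_0(\nu)\rangle$, then $\mathcal C$ halts. If $\mathcal C$ halts within $T$ steps and $|\nu|\ge2T$, there is an infinite crash-free run from that configuration.*

*Proof.* An infinite run keeps $\mathsf M$ and has finitely many crashes, since each decreases the weight. In its crash-free suffix, every command advances the clock, which is bounded by the weight. Every stay in $\mathit{halt}$ is finite. So the suffix restarts infinitely often, and between two restarts it contains a halting execution of $\mathcal C$. For the second claim, repeat the crash-free run above. ∎

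*Proof of Theorem 5.* Take $k$, $t$, and $m$ from Lemma 8. The stage $t_0=\mathsf R(\mathsf E(t),\mathsf s^m(\mathsf z))$ has potential $N=h(t,m)\ge2\mathsf K(n)$.

Both systems that we construct start in $\langle\mathit{fwd},t_0\rangle$. In the state $\mathit{fwd}$, they apply the equations from left to right. They enter the simulation of $\mathcal C$ by the rule
$$\mathit{fwd}\,|\,\mathsf R(\varnothing,y)\hookrightarrow\mathit{start}\,|\,\mathsf M_0(y).$$
By Lemma 10(a) and (b), they can do so with budget exactly $N$.

*Termination.* Add the restart rule. By Lemma 10(c), an infinite run must leave $\mathit{fwd}$. By Lemma 11, the system has an infinite run iff $\mathcal C$ halts. Since $\mathsf{KRUSKAL}$ is closed under complement, $\mathsf{TERM}$ is hard.

*State reachability.* Instead of the restart rule, add
$$\mathit{halt}\,|\,\mathsf M_0(y)\hookrightarrow\mathit{bwd}\,|\,\mathsf R(\varnothing,y),\qquad\mathit{bwd}\,|\,t_0\hookrightarrow\mathit{goal}\,|\,t_0.$$
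In the state $\mathit{bwd}$, apply the equations from right to left. If $\mathcal C$ halts, we simulate it with budget $N$ and then reverse the crash-free forward derivation, which leads to $\mathit{goal}$.

Conversely, a run that reaches $\mathit{goal}$ never loses its root $\mathsf R$ or $\mathsf M$ by a crash. Follow the potential while the root is $\mathsf R$, and the weight while it is $\mathsf M$. The two rules that exchange the root preserve this quantity, because $h(\bot,|\nu|)=|\nu|$. No other transition increases it.

The quantity starts at $N$ and ends at $N$, so it never decreases. Hence the simulation of $\mathcal C$ is crash-free, and $\mathcal C$ halts. ∎

**Size Analysis.** The equations have size polynomial in $k$. Together with Lemma 8 and Proposition 6, the final $\mathsf{DNFT}$ is therefore computed in time polynomial in $n$ and the size of $\mathcal C$.

## 5 Discussion

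Sections 3 and 4 and Appendices A and B establish Theorem 2. The lower bound uses ranks that grow with the input, and we do not determine the complexity for a fixed rank. We also leave open whether the equational method extends to the gap embedding or to graph minors.

The proof for termination used only a terminating computation that *can* produce a large number, together with Lemma 11. It thus applies even to models in which the backward computation is impossible.

A *$\nu$-Petri net* [25] is a Petri net whose tokens carry names. Its arcs are labelled by variables, and distinct variables of a transition are bound to distinct names. Designated output variables receive names that do not occur in the current marking. One may view each name as a dynamically created thread and the places as its local counters. The net is *bounded* if the total number of tokens is bounded over all reachable markings.

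**Theorem 12.** *Termination and boundedness for $\nu$-Petri nets are $\mathbf F_{\omega^\omega}$-complete.*

The proof is in Appendix C. Since coverability for these nets is in $\mathbf F_{\omega\cdot2}$ [19], termination is strictly harder than safety for threads with local counters.

## A Proofs for Section 2

We prove the upper bounds of Theorem 2. Regard global states as unary symbols and $\langle g,t\rangle$ as the term $g(t)$. Then $g(t)\sqsubseteq g'(t')$ iff $g=g'$ and $t\sqsubseteq t'$. Choose $n\ge3$ such that all symbols fit into $\Sigma_n$ and $t_0$ has fewer than $n$ nodes. Each rule application adds at most one node.

We show that both problems depend only on runs with at most $\mathsf K(n)$ rule applications. Computing $\mathsf K(n)$ by exhaustive search and exploring these runs takes time elementary in $\mathsf K(n)$. By Lemma 1, this gives membership in $\mathsf{KRUSKAL}$.

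**Termination.** Suppose a run has $\mathsf K(n)$ rule applications. The initial configuration and the configurations after these applications form an $n$-controlled sequence of length $\mathsf K(n)+1$. Hence it contains $c_i\sqsubseteq c_j$ with $i<j$. We can crash from $c_j$ to $c_i$ and repeat forever. So an infinite run exists iff some run has $\mathsf K(n)$ rule applications.

**State Reachability.** Take a run to $g$ with the least number $m$ of rule applications. Let $c_0$ be its last configuration, and let $c_i$ be the configuration to which the $i$-th last rule is applied.

We construct configurations $d_i\sqsubseteq c_i$ whose terms have at most $3i$ inner nodes, and from which $g$ is reachable with $i$ rule applications. For $d_0$, crash the term of $c_0$ down to a leaf.

Suppose the $i$-th last rule turns $C[\ell\sigma]$ into $C[r\sigma]$. The term of $d_{i-1}$ embeds into $C[r\sigma]$. Apply crashes inside $C$, keeping its hole, and inside the terms $\sigma(x)$, for as long as this remains true. Let $d_i$ consist of the global state of $c_i$ and the resulting term $C[\ell\sigma]$.

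It remains to count inner nodes. If $x$ does not occur in $r$, then $\sigma(x)$ is now a leaf. Mark the nodes of an embedded copy of the term of $d_{i-1}$ in $C[r\sigma]$. An unmarked node has marked nodes in the subtree of at most one child.

Consider an unmarked inner node of $C$ or of some $\sigma(x)$. It must have the hole under one child and marked nodes under a different child, since otherwise we could still crash it. There are then no marked nodes under the child with the hole, so at most one such node exists. As $\ell$ has at most two symbols, $d_i$ has at most three more inner nodes than $d_{i-1}$.

The sequence $d_0,\dots,d_m$ is thus $n$-controlled. It is bad, because $d_i\sqsubseteq d_j\sqsubseteq c_j$ with $i<j$ would give a run to $g$ with $m-j+i$ rule applications. Hence $m<\mathsf K(n)$. ∎

## B Proofs for Section 4

We prove Lemma 8. The construction is a quantitative version of the residual arguments in [22, 23].

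Let $k=n+2$. Define $\underline0=0$ and $\underline{i+1}=f(0,\dots,0,\underline i)$. These terms increase with $i$, and $\underline i$ has height $i$. For $j\in\{1,2,3\}$ and a list $\bar x$ of at most $n+1$ terms, let
$$[j;\bar x]=f(\underline j,\bar x,0,\dots,0).$$
Clause (ii) of the path order gives the following facts, the last one by induction on $i$.

- **(B1)** If $i<j$ and all entries of $\bar y$ are below $[j;\bar x]$, then $[i;\bar y]\prec[j;\bar x]$.
- **(B2)** If $\bar y$ has the same length as $\bar x$, is lexicographically smaller, and has all entries below $[j;\bar x]$, then $[j;\bar y]\prec[j;\bar x]$.
- **(B3)** $\underline i\prec[1;\bar x]$ for all $i$.

**Types.** We define three kinds of finite objects by mutual induction.

- A *clause* is an expression $\gamma(a_1,\dots,a_l)$, where $\gamma\in\Sigma_n$ has rank $l$ and each $a_i$ is a type or the symbol $\Box$.
- An *$r$-bundle* is a clause with exactly $r$ arguments $\Box$, or a list of at most $n+1$ $r$-bundles.
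- A *type* is a tuple $u=(\beta_n,\dots,\beta_0)$ in which $\beta_r$ is an $r$-bundle.

The *clauses of $u$* are those at the leaves of its bundles. For an argument $a$ of such a clause, let $a^*=u$ if $a=\Box$, and $a^*=a$ otherwise. The language $L(u)$ is defined by induction on terms: $\gamma(\bar s)\in L(u)$ iff $u$ has a clause $\gamma(\bar a)$ with $s_i\in L(a_i^*)$ for all $i$.

Each object has a *code* $\ulcorner\cdot\urcorner\in\mathbb T$. The code of $\Box$ is $0$. The codes of a list, a clause, and a type are $[1;\bar x]$, $[2;\bar x]$, and $[3;\bar x]$, respectively, where $\bar x$ lists the codes of its entries or arguments.

**Lemma 13.** *For every type $u$ and every $t\in L(u)$, there is a type $u/t$ such that*

1. *every $s\in L(u)$ with $t\not\sqsubseteq s$ lies in $L(u/t)$,*
2. *$\ulcorner u/t\urcorner\prec\ulcorner u\urcorner$, and*
3. *$\mathrm{ht}\ulcorner u/t\urcorner\le\mathrm{ht}\ulcorner u\urcorner+3(\mathrm{ht}(t)+1)$.*

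*Proof.* We use induction on $t=\gamma(\bar t)$, for all $u$ simultaneously. Fix an occurrence of a clause $c=\gamma(\bar a)$, say in $\beta_r$, that witnesses $t\in L(u)$. Let $c_i$ be $c$ with $a_i$ replaced by the type $a_i^*/t_i$. We obtain $u/t$ from $u$ by two changes:

- Replace this occurrence of $c$ by the list of all $c_i$ with $a_i\ne\Box$.
- If $r>0$, replace $\beta_{r-1}$ by the list consisting of $\beta_{r-1}$ and all $c_i$ with $a_i=\Box$.

Denote the new bundles by $\beta_r'$ and $\beta_{r-1}'$.

For item 1, we use an inner induction on $s$. Let a clause $c'$ of $u$ witness $s\in L(u)$. No argument $s_j$ of $s$ embeds $t$, so the arguments at the $\Box$-positions of $c'$ lie in $L(u/t)$. If $c'$ is not the removed occurrence, it witnesses $s\in L(u/t)$. Otherwise $s=\gamma(\bar s)$, and $t_i\not\sqsubseteq s_i$ for some $i$. The outer induction gives $s_i\in L(a_i^*/t_i)$, and $c_i$ is a witness.

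For item 2, first let $a_i\ne\Box$. Then $\ulcorner c_i\urcorner\prec\ulcorner c\urcorner$ by induction and strict monotonicity. By (B1), the code of the list that replaces $c$ is below $\ulcorner c\urcorner$. Hence $\ulcorner\beta_r'\urcorner\prec\ulcorner\beta_r\urcorner$.

Now let $a_i=\Box$. The code of each argument of $c_i$ is a proper subterm of $\ulcorner u\urcorner$ or equals $\ulcorner u/t_i\urcorner$, so it is below $\ulcorner u\urcorner$. Two uses of (B1) give $\ulcorner c_i\urcorner\prec\ulcorner u\urcorner$ and $\ulcorner\beta_{r-1}'\urcorner\prec\ulcorner u\urcorner$. Item 2 now follows from (B2).

For item 3, let $D=3\,\mathrm{ht}(t)$. By induction, passing from $a_i^*$ to $a_i^*/t_i$ raises the height of the code by at most $D$. Thus $\mathrm{ht}\ulcorner\beta_r'\urcorner\le\mathrm{ht}\ulcorner\beta_r\urcorner+D+1$ and $\mathrm{ht}\ulcorner\beta_{r-1}'\urcorner\le\mathrm{ht}\ulcorner u\urcorner+D+2$. The root adds one more level. ∎

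*Proof of Lemma 8.* Let $u_0$ be the type whose $r$-bundle lists the $n$ clauses $\gamma(\Box,\dots,\Box)$ with $\gamma$ of rank $r$. Its language contains all terms over $\Sigma_n$, and its code has height $5$.

Take an $n$-controlled bad sequence $t_0,\dots,t_{L-1}$ with $L=\mathsf K(n)$, and set $u_{i+1}=u_i/t_i$. This is well defined, since item 1 of Lemma 13 gives $t_j\in L(u_i)$ for all $j\ge i$. Put $d_i=6n(i+1)$ and $S_i=d_0+\dots+d_{i-1}$. By item 3, $\mathrm{ht}\ulcorner u_i\urcorner\le5+S_i$.

We slow this sequence down. For $i=0,\dots,L$ in turn, list the block of terms
$$[1;\ulcorner u_i\urcorner,\underline j]\qquad\text{for }j=d_i-1,\dots,0.$$
Call the resulting sequence $v_0,\dots,v_M$. It descends within blocks by monotonicity, and between blocks by item 2, (B2), and (B3).

Block $i$ starts at index $S_i$. Since $d_i\le6n+S_i$, its terms have height at most $6n+S_i$. Hence $\mathrm{ht}(v_j)\le6n+j$ for all $j$.

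With $m=6n+1$, we obtain $v_{j+1}\preceq p_{m+j}(v_j)$. Lemma 7 then yields
$$h(v_0,m)\ge h(v_1,m+1)\ge\dots\ge h(v_M,m+M)\ge M\ge2L.$$
The term $v_0$ depends only on $n$ and can be computed in polynomial time. ∎

## C Proofs for Section 5

We prove Theorem 12.

**Upper Bound.** Up to renaming, a marking is a finite multiset of vectors, one for each name. The nets are strictly well-structured for the multiset embedding [25], so the finite reachability tree decides termination and boundedness [13]. Its branches are linearly controlled bad sequences. The length function theorem of [24] places both problems in $\mathbf F_{\omega^\omega}$.

**A Terminating Computation of a Large Number.** As in [26], let $F_0(x)=x+1$, $F_{\alpha+1}(x)=F_\alpha^{x+1}(x)$, and $F_\lambda(x)=F_{\lambda(x)}(x)$. The fundamental sequences satisfy $(\beta+\omega^{i+1})(x)=\beta+\omega^i(x+1)$, and $F_{\omega^\omega}(n)=F_{\omega^{n+1}}(n)$.

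It is $\mathbf F_{\omega^\omega}$-hard to distinguish counter programs that halt within $F_{\omega^\omega}(n)$ steps from those that never halt [26]. Given such a program $\mathcal C$, we first let the net weakly compute this number. Representing ordinals by data tokens for this purpose is familiar from [16, 24].

Control states and ordinary counters use tokens with one dedicated name. A *register* is a place holding one token. A *task* is a name $a$ with a token in a place $\mathit{ready}$. If $a$ has $c_i(a)$ tokens in the place $c_i$, for $0\le i\le n+1$, then its ordinal is
$$\omega^{n+1}c_{n+1}(a)+\dots+\omega\,c_1(a)+c_0(a).$$
Initially there is one task, with ordinal $\omega^{n+1}$, and an ordinary counter $N$ has value $n$.

To run a command *at most $N$ times*, the net moves some units from $N$ to an auxiliary counter, runs the command once for each unit, and then moves some units back. This terminates if the command does. It can run the command exactly $N$ times and restore $N$.

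The main loop moves a name $a$ from $\mathit{ready}$ to a register and does one of the following:

- **(a)** Increment $N$.
- **(b)** Decrement $c_i(a)$ for some $i\ge1$. Increment $c_{i-1}(a)$ once, and then at most $N$ more times. Make $a$ ready.
- **(c)** Decrement $c_0(a)$. Then do the following at most $N$ times:
  - Put two fresh names $a'$ and $b$ in registers.
  - Repeatedly remove a token from some $c_i(a)$ and add one to both $c_i(a')$ and $c_i(b)$.
  - Make $b$ ready, and continue with $a'$ in the role of $a$.

  Finally, make $a$ ready.

Every iteration terminates and replaces one task by finitely many tasks with smaller ordinals. Since the multiset order is well-founded, the main loop terminates on every run.

On the other hand, the loop can consume a task with ordinal $\alpha$, leave the other tasks untouched, and turn $N$ into $F_\alpha(N)$. This follows by induction on $\alpha$. Use (a) for $\alpha=0$, and (b) with the least possible $i$ for a limit. For a successor, use (c) and then consume the resulting $N+1$ tasks in turn. Thus $N$ can reach $F_{\omega^\omega}(n)$.

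**Simulating the Program.** The net may leave the main loop at any time. It then converts some units of $N$ into two units of budget each and runs the simulation of Section 4.3 with the restart rule.

The clock and each counter have their own place and their own register. The value is the number of tokens in the place that carry the name in the register. We replace each test for $\mathsf z$ by putting a fresh name in the register, which resets the value to $0$.

A reset has the effect of zero or more crashes followed by a successful test. Hence every infinite run of the net yields an infinite run of the system in Lemma 11, and the net can follow every crash-free run of that system. By Lemma 11, the net has an infinite run iff $\mathcal C$ halts.

Finally, let every restart add a token to an extra place. If $\mathcal C$ halts, the net is then unbounded. Otherwise it terminates, and it is bounded by König's lemma, because it is finitely branching up to renaming. Both problems are therefore $\mathbf F_{\omega^\omega}$-hard. ∎
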